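\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Moe}{\textnormal{M\oe}}
\newcommand{\Ato}{\mathrm{Ato}}
\newcommand{\com}{\mathrm{com}}
\newcommand{\NV}{\mathrm{NV}}
\newcommand{\AZ}{\mathsf{AZ}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{algo}[thm]{Algorithm}
\numberwithin{equation}{section}

\begin{document}

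\title[Arthur packets for even orthogonal groups]{Local Arthur packets for even orthogonal groups via the Aubert conjugate of the theta lift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hazeltine, Liu and Lo recently parameterized the local Arthur packets of $p$-adic even orthogonal groups by extended multi-segments, determined their intersections, and computed the Langlands data of their members. We give a shorter proof of these three theorems, for all pure inner forms. We conjugate the stable range theta lift by the Aubert-Zelevinsky involution. The resulting map appends one isolated row to an extended multi-segment and preserves the non-tempered Langlands data, so all three theorems can be read off from the symplectic case.
\end{abstract}

\maketitle

\section{Introduction}

Fix a $p$-adic field $F$, and let $G_n$ be the full orthogonal group of a $2n$-dimensional quadratic space over $F$, quasi-split or not. The endoscopic classification (\cite{Art13,MR18}) provides a packet $\Pi_\psi$ of irreducible representations for each local Arthur parameter $\psi$ of $G_n$. One would like to list the Langlands data of the members of $\Pi_\psi$, and to find all packets containing a given representation. By work of M{\oe}glin it suffices to treat $\psi$ of good parity, and we assume this throughout.

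M{\oe}glin constructed the members $\pi_{\Moe}(\MM)$ of $\Pi_\psi$ from combinatorial data $\MM$ (\cite{Moe06,Moe09,Moe11a}), and Xu decided which of them vanish (\cite{Xu21}). For symplectic and split odd special orthogonal groups, Atobe recast the construction as a computable map $\EE\mapsto\pi_{\Ato}(\EE)$ on extended multi-segments, with a dictionary $\MM\mapsto\EE_\MM$ (\cite{Ato22}). For those groups, the intersections of packets were found in \cite{HLL22} and \cite{Ato23}, and algorithms passing between $\EE$ and Langlands data were given in \cite{HJLLZ25}.

Hazeltine, Liu and Lo carried this theory over to $G_n$ in \cite{HLL26}. The three theorems below are their Theorems 1.1--1.3. The notation is recalled in \S\S\ref{sec notation}--\ref{sec ems}. Let $\chi$ be the discriminant character of the quadratic space and $\epsilon_G$ the sign of its Witt tower. Let $\theta_N$ be the theta lift from $G_n$ to $\Sp_{2n+2N}(F)$, and put $\alpha=2N+1$. Let $\EE_\alpha$ be obtained from $\EE$ by twisting by $\chi$ and inserting $([N,-N]_\chi,N,\epsilon_G)$ as first row.

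\begin{thm}\label{thm packets}
There is a unique map $\EE\mapsto\pi(\EE)\in\Irr(G_n)\cup\{0\}$ on extended multi-segments of $G_n$ such that
\begin{equation}\label{eq theta}
\theta_N(\pi(\EE))=\pi_{\Ato}(\EE_\alpha)\qquad\text{for }N\gg0.
\end{equation}
It has the following properties.
\begin{enumerate}
\item $\bigoplus_{\pi\in\Pi_\psi}\pi=\bigoplus_{\psi_\EE=\psi}\pi(\EE)$, the order being fixed as in Theorem \ref{thm Sp}(2).
\item $\pi(\EE)\neq0$ if and only if $\NV(\EE)\neq0$.
\item If $\MM$ satisfies $(P')$ and $\pi_{\Moe}(\MM)\ne0$, then $\pi(\EE_\MM)=\pi_{\Moe}(\MM)$.
\end{enumerate}
\end{thm}

By \eqref{eq theta}, $\pi(\EE)$ is the representation called $\pi_\theta(\EE)$ in \cite{HLL26}.

\begin{thm}\label{thm intersection}
Suppose that $\pi(\EE_1)\neq0$. Then $\pi(\EE_1)=\pi(\EE_2)$ if and only if $\EE_1$ and $\EE_2$ are joined by a chain of the operators $R_k$, $ui_{i,j}$, $dual\circ ui_{i,j}\circ dual$, $dual_k^\pm$ and their inverses.
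\end{thm}

\begin{thm}\label{thm Ldata}
Suppose that $\NV(\EE)\neq0$.
\begin{enumerate}
\item $\pi(\EE)$ is the output $\pi_{\com}(\EE)$ of Algorithm \ref{algo com}.
\item $\pi(\EE)$ belongs to the $L$-packet of $\psi_\EE$ if and only if $\EE$ satisfies $(L)$.
\item For $\pi\in\Irr(G_n)$ of good parity, Algorithm \ref{algo type} returns $\{\EE'\mid\pi(\EE')=\pi\}$. It therefore finds all local Arthur packets containing $\pi$.
\end{enumerate}
\end{thm}

The row inserted in $\EE_\alpha$ contains every other row attached to $\chi$, and the Langlands data of $\theta_N(\pi)$ depend on those of $\pi$ in a complicated way. In \cite{HLL26}, Theorem \ref{thm Ldata} accordingly has a separate proof. It uses a second family of auxiliary symplectic extended multi-segments, M{\oe}glin's theorem on the images of normalized intertwining operators (\cite{Moe11b}), and a case-by-case translation of that theorem through the dictionary $\MM\mapsto\EE_\MM$.

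We need none of these steps, because we replace $\theta_N$ by
\[
T_N:=\AZ\circ\theta_N\circ\AZ,
\]
where $\AZ$ is the Aubert-Zelevinsky involution. Up to relabeling, for $N\gg0$ this injection acts on the representations $\pi(\EE)$ by
\[
\EE\longmapsto\EE+([N,N]_\chi,0,\pm1),
\qquad
L(\mm;\pi_0)\longmapsto L(\mm;T_N(\pi_0)).
\]
The first rule is immediate from M{\oe}glin's results. The new row is a single point far from all other rows, so no operator or algorithm touches it. The second rule follows from Kudla's filtration, applied to one extremal piece of a Jacquet module. Together they give all three theorems.

The plan of reducing to symplectic groups through M{\oe}glin's case of the Adams conjecture is due to \cite{HLL26}, and we use the same symplectic results as that paper. The short computation verifying \eqref{eq theta} is also theirs. Here it serves only to match the two definitions of $\pi(\EE)$. The closest work to the second rule is the recent note \cite{Rem26}, which expresses theta lifts through a combinatorial involution that is expected to compute $\AZ$ for all the groups concerned. We work with $\AZ$ itself and need no formula for it. Lemma \ref{lem extremal} is a form of the uniqueness argument in the Langlands classification. Lemma \ref{lem Kudla} is a standard use of Kudla's filtration; compare \cite[Proposition 5.2]{AG17} and \cite[Lemma 2.4]{CZ26}.

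Sections \ref{sec notation}--\ref{sec ems} contain only definitions and quoted results. We prove Theorems \ref{thm packets} and \ref{thm intersection} in \S\ref{sec intersection}, and Theorem \ref{thm Ldata} in \S\ref{sec Ldata}.

\section{Notation and preliminaries}\label{sec notation}

The groups $G_n$ belong to one fixed Witt tower, with invariants $\chi$ and $\epsilon_G$. The letter $H$ stands for some $G_n$ or for a symplectic group. In the second case $\epsilon_H=1$. Whittaker data and Weil representations are normalized as in \cite{BH22}.

\subsection{Langlands classification}

Parabolic subgroups of $H$ are the stabilizers of isotropic flags. We write $r_k$ for the normalized Jacquet functor along the stabilizer of an isotropic $k$-plane. Its Levi subgroup is $\GL_k(F)\times H'$.

For $\rho$ unitary supercuspidal, $\Delta_\rho[x,y]$ is the socle of $\rho|\cdot|^x\times\rho|\cdot|^{x-1}\times\dots\times\rho|\cdot|^y$. Each $\pi\in\Irr(H)$ is the unique irreducible subrepresentation of
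\[
\Delta_{\rho_1}[x_1,y_1]\times\dots\times\Delta_{\rho_s}[x_s,y_s]\rtimes\pi_0,
\qquad x_1+y_1\le\dots\le x_s+y_s<0,
\]
for a unique multi-set $\mm$ of segments and a unique tempered $\pi_0$. We write $\pi=L(\mm;\pi_0)$, and $L(\mm)$ for the irreducible socle of the product of the segments. The tempered representation with enhanced $L$-parameter $(\phi,\varepsilon)$ is $\pi(\phi,\varepsilon)$.

\subsection{Aubert-Zelevinsky duality}

For $\pi\in\Irr(H)$, put
\[
\AZ(\pi)=\pm\sum_P(-1)^{s(P)}[\Ind_P^H\mathrm{Jac}_P(\pi)],
\]
where $P$ runs over the stabilizers of standard flags and $s(P)$ is the length of the flag. With the right overall sign, this is an involution of $\Irr(H)$. Moreover,
\begin{equation}\label{eq AZ}
[r_k(\pi)]=\sum_i\tau_i\boxtimes\pi_i
\quad\Longrightarrow\quad
[r_k(\AZ(\pi))]=\sum_i\AZ(\tau_i)^\vee\boxtimes\AZ(\pi_i),
\end{equation}
where the summands are irreducible. See \cite{Aub95} for connected groups, \cite{Jan05} for split $G_n$, and \cite{CK26} for the other $G_n$. On the split $\OO_2(F)$, this involution exchanges $\one$ and $\det$. This is the normalization that occurs in M{\oe}glin's construction (\cite[\S6]{Xu17}).

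\subsection{Theta correspondence}

Let $\omega$ be the Weil representation of $G_n\times\Sp_{2n+2N}(F)$, where $N\ge n$. This pair is in the stable range, so every lift from $G_n$ is nonzero. By Howe duality (\cite{Wal90,GT16}), $\theta_N$ and $T_N$ are injections $\Irr(G_n)\to\Irr(\Sp_{2n+2N}(F))$. We let $\AZ$, $\theta_N$ and $T_N$ send $0$ to $0$.

\begin{thm}[{\cite{Kud86}; see \cite[Theorem 5.1]{AG17}}]\label{thm Kudla}
Let $(H_1,H_2)$ be the above pair in either order. The Jacquet module $r_k(\omega)$ with respect to $H_1$ has an equivariant filtration with graded pieces $J^0,\dots,J^k$ of the following form.
\begin{enumerate}
\item For $a<k$, the $\GL_k(F)$-module $J^a$ is induced from a module of $\GL_{k-a}(F)\times\GL_a(F)$ on which the first factor acts by a character. The cuspidal support of this character contains $|\cdot|^{N+1}$ if $H_1=G_n$, and $\chi|\cdot|^{-N}$ otherwise.
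\item The piece $J^k$ is zero if $k$ exceeds the Witt index for $H_2$. Otherwise it is parabolically induced, from $\GL_k(F)\times H_2'$ to $H_2$, from $C_c^\infty(\GL_k(F))\otimes\omega'$. Here $\omega'$ is the Weil representation of $H_1'\times H_2'$. The two copies of $\GL_k(F)$ act by left and right translation, one of them twisted by $\chi$.
\end{enumerate}
\end{thm}

\section{Local Arthur packets}\label{sec packets}

A parameter $\psi=\bigoplus_i\rho_i\otimes S_{a_i}\otimes S_{b_i}$ of $H$ has good parity if every summand is orthogonal. Set
\[
A_i=\tfrac{a_i+b_i}{2}-1,\qquad B_i=\tfrac{a_i-b_i}{2},\qquad d_i=\min(a_i,b_i).
\]
If $\rho_i$ is $\one$ or $\chi$, then $A_i$ and $B_i$ are integers.

\subsection{M{\oe}glin's parameterization}

\begin{defn}
A \emph{M{\oe}glin parameter} $\MM$ over $\psi$ has one \emph{block} $(\rho_i,a_i,b_i,\zeta_i,l_i,\eta_i)$ for each summand of $\psi$. Here $\zeta_i$ and $\eta_i$ are signs, $\zeta_iB_i\ge0$, and $l_i$ is an integer in $[0,d_i/2]$. The sign $\eta_i$ is immaterial if $2l_i=d_i$. We require
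\[
\prod_i(-1)^{\lfloor d_i/2\rfloor+l_i}\eta_i^{d_i}=\epsilon_H.
\]
The blocks with a given $\rho$ are totally ordered, with $i>j$ whenever $\zeta_i=\zeta_j$, $A_i>A_j$ and $|B_i|>|B_j|$. Condition $(P')$ says that, for each $\rho$, the blocks with $\zeta=-1$ precede those with $\zeta=1$, and $|B|$ is non-decreasing within each of these two groups.
\end{defn}

\begin{thm}[{\cite{Moe06,Moe09,Moe11a}; see \cite[\S\S6--8]{Xu17}}]\label{thm Moeglin}
Each $\MM$ defines $\pi_{\Moe}(\MM)\in\Irr(H)\cup\{0\}$, and the following hold.
\begin{enumerate}
\item For fixed $\psi$, $\zeta$ and order, the nonzero $\pi_{\Moe}(\MM)$ are distinct and make up $\Pi_\psi$. If all $b_i=1$ and all $\zeta_i=1$, a nonzero $\pi_{\Moe}(\MM)$ is the tempered representation $\pi(\psi,\eta)$.
\item $\AZ(\pi_{\Moe}(\MM))=\pi_{\Moe}(\widehat\MM)$, where $\widehat\MM$ is obtained by replacing every $(a_i,b_i,\zeta_i)$ with $(b_i,a_i,-\zeta_i)$ and keeping the other data.
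\item $($\cite[\S6]{Xu21}$)$ Let $H$ be symplectic, and let $i,j$ be adjacent blocks with $\zeta_i\ne\zeta_j$. Then $\pi_{\Moe}(\MM)$ is unchanged if we swap them and replace $(\eta_i,\eta_j)$ with $((-1)^{d_j}\eta_i,(-1)^{d_i}\eta_j)$.
\end{enumerate}
\end{thm}

Part (2) is the symmetry of the construction in $\zeta$. Elementary packets are obtained from discrete ones by partial Aubert involutions (\cite[Theorem 6.10]{Xu17}). The later steps take socles and Jacquet modules in which every exponent is multiplied by $\zeta$. See also the discussion in \cite[\S3.3]{HLL26}.

\subsection{Adams conjecture}

Let $\MM^\sharp$ be obtained from $\MM$ by negating $\eta_i$ on the blocks with $\rho_i=\one$, and then twisting every $\rho_i$ by $\chi$. The notation $\MM^\sharp+(\chi,a,b,\zeta,0,*)$ means that a block with $d=1$ is appended in last position, with the unique sign $*$ for which the symplectic sign condition holds.

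\begin{thm}[{\cite[Theorem 5.1]{Moe11c}, \cite[Corollary 2.4]{BH22}}]\label{thm Adams}
Fix a parameter $\psi$ of $G_n$. For $N\gg0$ and every $\MM$ over $\psi$,
\[
\theta_N(\pi_{\Moe}(\MM))=\pi_{\Moe}\big(\MM^\sharp+(\chi,1,2N+1,-1,0,*)\big).
\]
This includes the assertion that the two sides vanish together.
\end{thm}

\section{Extended multi-segments and raising operators}\label{sec ems}

The notions in this section come from \cite{Ato22,HLL22,HJLLZ25}.

\subsection{Extended multi-segments}

\begin{defn}
An \emph{extended multi-segment} $\EE$ of $H$, with parameter $\psi_\EE=\psi$, has one \emph{row} $([A_i,B_i]_{\rho_i},l_i,\eta_i)$ for each summand of $\psi$. Here $l_i$ is an integer in $[0,b_i/2]$, and $\eta_i$ is a sign, immaterial if $2l_i=b_i$. The \emph{sign} of $\EE$ is $\prod_i(-1)^{\lfloor b_i/2\rfloor+l_i}\eta_i^{b_i}$, and it must equal $\epsilon_H$. The rows with a given $\rho$ form an ordered list $\EE_\rho$. The order must be \emph{admissible}: $i>j$ whenever $A_i>A_j$ and $B_i>B_j$. Condition $(P')$ says that $B$ is non-decreasing.
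\end{defn}

\subsection{Operators and the non-vanishing criterion}

Each of the following acts on a single list $\EE_\rho$, by rules that do not involve $\rho$. We write out the rules for \emph{integral} lists, those with $B_i\in\Z$. Our constructions copy the other lists verbatim, so their rules play no part in the proofs.

For adjacent rows $k<k+1$, put $\epsilon=(-1)^{b_k-1}\eta_k\eta_{k+1}$, and write $m_i=b_i-2l_i$. If the two segments are nested, let $p$ index the outer one and $q$ the inner one, with $p=k+1$ if they are equal.

\emph{Row exchange.} The operator $R_k$ swaps two adjacent nested rows. Row $q$ receives the data $(l_q,(-1)^{b_p-1}\eta_q)$. Row $p$ receives $(b_p-l_p-m_q,(-1)^{b_q-1}\eta_p)$ if $\epsilon=1$ and $m_p<2m_q$, and $(l_p+\epsilon m_q,(-1)^{b_q}\eta_p)$ otherwise. Whenever a definition calls for a $(P')$ order, we first pass to one by row exchanges.

\emph{Union-intersection.} Suppose that $A_k<A_{k+1}$, $B_k<B_{k+1}$, and one of the following holds:
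\begin{enumerate}
\item[(u1)] $\epsilon=1$ and $A_{k+1}-l_{k+1}=A_k-l_k$;
\item[(u2)] $\epsilon=1$ and $B_{k+1}+l_{k+1}=B_k+l_k$;
\item[(u3)] $\epsilon=-1$ and $B_{k+1}+l_{k+1}=A_k-l_k+1$.
\end{enumerate}
Then $ui_k$ replaces the two segments by $[A_{k+1},B_k]$ and $[A_k,B_{k+1}]$, dropping the second if it is empty. With $t=A_{k+1}-A_k$ and $\eta'=(-1)^t\eta_{k+1}$, the new data are
\[
\begin{array}{ll}
\text{(u1)}&(l_k,\eta_k;\,l_{k+1}-t,\eta');\\
\text{(u2)}&(l_k+t,\eta_k;\,l_{k+1},\eta')\text{ if }m_k\ge t,\text{ and }(b_k-l_k,-\eta_k;\,l_{k+1},\eta')\text{ otherwise};\\
\text{(u3)}&(l_k,\eta_k;\,l_{k+1},\eta')\text{ if }l_{k+1}\le l_k,\text{ and }(l_k,\eta_k;\,l_k,-\eta')\text{ otherwise}.
\end{array}
\]
The operator $ui_{i,j}$ first makes rows $i,j$ adjacent by row exchanges and then applies this rule. Its result is taken up to row exchanges.

\emph{Duals.} On a list satisfying $(P')$, the operator $dual$ reverses the order and replaces row $i$ by
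\begin{equation}\label{eq dual}
\big([A_i,-B_i],\ l_i+B_i,\ (-1)^{\sum_{j\ne i}b_j}\eta_i\big).
\end{equation}
The partial duals $dual_k^\pm$ of \cite{HLL22} act only on non-integral lists.

All these operators preserve the sign of a list.

\emph{Non-vanishing.} We write $\NV(\EE)\ne0$ if every $\EE_\rho$ satisfies the Atobe--Xu conditions. For an integral list, they require $B_i+l_i\ge0$ for all $i$, and the following for adjacent rows after any sequence of row exchanges.
\begin{enumerate}
\item[(n1)] Suppose $A_k\le A_{k+1}$ and $B_k\le B_{k+1}$. If $\epsilon=1$, then $B_k+l_k\le B_{k+1}+l_{k+1}$ and $A_k-l_k\le A_{k+1}-l_{k+1}$. If $\epsilon=-1$, then $A_k-l_k<B_{k+1}+l_{k+1}$.
\item[(n2)] Suppose the rows are nested. If $\epsilon=1$, then $0\le l_p-l_q\le b_p-b_q$. If $\epsilon=-1$, then $l_p+l_q\ge b_q$.
\end{enumerate}
Condition (n2) ensures that $R_k$ preserves the bounds $0\le l_i\le b_i/2$.

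If $\NV(\EE)\ne0$, the \emph{class} of $\EE$ consists of everything obtained from $\EE$ by the operators of Theorem \ref{thm intersection} and their inverses. Inverses are taken among lists with $\NV\neq0$. The \emph{raising operators} are $ui_{i,j}^{-1}$, $dual\circ ui_{i,j}\circ dual$ and $dual_k^-$. We call $\EE$ \emph{absolutely maximal} if none of them applies.

Finally, $\EE$ satisfies $(L)$ if, after row exchanges, every $\EE_\rho$ has the following properties: $a_i$ is non-decreasing, all $m_i\le1$, and $\eta_i=\eta_j$ whenever $a_i=a_j$ and $b_i$ is odd.

\subsection{Algorithms}

\begin{algo}\label{algo com}
Start with $\EE$ such that $\NV(\EE)\ne0$, and with $\mm=\emptyset$.
\begin{enumerate}
\item Replace $\EE$ by an absolutely maximal member of its class, in a $(P')$ order. If all $b_i=1$, output $\pi_{\com}=L(\mm;\pi(\psi_\EE,\eta))$.
\item Otherwise choose $\rho$ such that $\EE_\rho$ has a row with $b>1$. Let $j$ be its first row with maximal $b$, and move it to be last among the rows with $B=B_j$. Add $\Delta_\rho[B_j,-A_j]$ to $\mm$. Replace row $j$ by $([A_j-1,B_j+1]_\rho,l_j-1,\eta_j)$, dropping it if it is empty. Return to (1).
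\end{enumerate}
\end{algo}

\begin{algo}\label{algo type}
Start with $\pi=L(\mm;\pi(\phi,\varepsilon))$ of good parity.
\begin{enumerate}
\item If $\mm=\emptyset$, output the class of the extended multi-segment $\EE(\phi,\varepsilon)$ that has a row $([z,z]_\rho,0,\varepsilon(\rho\otimes S_{2z+1}))$ for each summand $\rho\otimes S_{2z+1}$ of $\phi$.
\item Otherwise choose $\rho$ occurring in $\mm$. Take $\Delta_\rho[x,-y]\in\mm$ with $(x-y,x)$ lexicographically minimal, and let $r$ be its multiplicity. Remove all $r$ copies and run the algorithm on the resulting representation. In the output, look for an $\EE$ such that
\begin{itemize}
\item every row of $\EE_\rho$ has $b\le y-x+1$, with $a>x+y+1$ in case of equality;
\item if $y-x>1$, at least $r$ rows of $\EE_\rho$ have segment $[y-1,x+1]$.
\end{itemize}
If there is none, output $\emptyset$.
\item Put $\EE$ in a $(P')$ order. If $y-x>1$, move $r$ such rows to be first among the rows with $B=x+1$, and change each from $([y-1,x+1]_\rho,l,\eta)$ to $([y,x]_\rho,l+1,\eta)$. If $y-x=1$, insert $r$ rows $([y,x]_\rho,1,1)$ just before the rows with $B>x$. Output the class of the result.
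\end{enumerate}
\end{algo}

\subsection{Results for symplectic groups}

Suppose $\MM$ satisfies $(P')$. For each $\rho$, let $\FF_\rho^\pm$ be the list of the rows $([A_i,|B_i|]_\rho,l_i,\eta_i)$ with $\zeta_i=\pm1$. Then $(\EE_\MM)_\rho$ is defined to be $dual(\FF^-_\rho)$ followed by $\FF^+_\rho$.

\begin{thm}\label{thm Sp}
For symplectic groups, the following hold.
\begin{enumerate}
\item $($\cite[\S\S3--4]{Ato22}$)$ $\pi_{\Ato}(\EE)\ne0$ if and only if $\NV(\EE)\ne0$.
\item $($\cite[Theorem 3.3]{Ato22}$)$ Fix $\psi$ and an admissible order that satisfies $(P')$ for each $\rho$ having a negative $B_i$. The corresponding nonzero $\pi_{\Ato}(\EE)$ are distinct and make up $\Pi_\psi$.
\item $($\cite[Theorem 6.6]{Ato22}$)$ If $\MM$ satisfies $(P')$ and $\pi_{\Moe}(\MM)\ne0$, then $\pi_{\Moe}(\MM)=\pi_{\Ato}(\EE_\MM)$.
\item $($\cite[Theorem 1.4]{HLL22}$)$ If $\pi_{\Ato}(\EE)\ne0$, then $\pi_{\Ato}(\EE')=\pi_{\Ato}(\EE)$ if and only if $\EE'$ is in the class of $\EE$.
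\item $($\cite[Theorem 9.5]{HLL22}$)$ $\pi_{\Ato}(\EE)$ is in the $L$-packet of $\psi_\EE$ if and only if $\EE$ satisfies $(L)$.
\item $($\cite[Algorithms 6.3, 6.11]{HJLLZ25}$)$ Both algorithms can be carried out, with $\NV\ne0$ at every step. The first returns $\pi_{\Ato}(\EE)$, and the second returns $\{\EE\mid\pi_{\Ato}(\EE)=\pi\}$.
\end{enumerate}
\end{thm}

\section{Intersection of local Arthur packets for \texorpdfstring{$\OO_{2n}(F)$}{O(2n)}}\label{sec intersection}

From now on $N\ge n+1$. Define $\EE^\sharp$ in the same way as $\MM^\sharp$. For $\EE$ and $\MM$ belonging to $G_n$, put
\[
\EE^+:=\EE^\sharp+([N,N]_\chi,0,*),\qquad
\MM^+:=\MM^\sharp+(\chi,2N+1,1,+1,0,*).
\]
As before, the new entry comes last and $*$ is fixed by the sign condition. These objects belong to $\Sp_{2n+2N}(F)$. Both maps are injective, and they make sense even if no sign condition is imposed on $\EE$ or $\MM$.

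\subsection{The isolated row}

\begin{lemma}\label{lem row}
Let $\EE$ be an extended multi-segment of $G_n$.
\begin{enumerate}
\item $\NV(\EE^+)\ne0$ if and only if $\NV(\EE)\ne0$.
\item Suppose $\NV(\EE)\ne0$. Let $S$ be one of the operators of Theorem \ref{thm intersection} or an inverse. The results of applying $S$ to $\EE^+$ are exactly the $(\EE')^+$, where $\EE'$ is a result of applying $S$ to $\EE$.
\end{enumerate}
Consequently $+$ maps the class of $\EE$ bijectively onto the class of $\EE^+$, and matches their absolutely maximal members.
\end{lemma}

\begin{proof}
The rules do not involve $\rho$, and on an integral list they commute with negating all $\eta_i$. So they commute with $\sharp$, and only the effect of the new row on the list $\EE^+_\chi$ needs attention. The data $(l,\eta)$ of a row $[N,N]$ are determined by the other rows, so it is enough to follow those. They satisfy $2A_i+1\le a_ib_i\le2n$, and hence
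\begin{equation}\label{eq bound}
\max(|B_i|,\ A_i-l_i,\ B_i+l_i)\le A_i\le N-2.
\end{equation}
Thus $[N,N]$ is last in every admissible order, and the row exchanges of $\EE^+$ are those of $\EE^\sharp$. By \eqref{eq bound}, the new row and its predecessor always satisfy (n1), are never nested, and never satisfy (u1), (u2) or (u3). This proves (1), and also (2) for $R_k$, $ui_{i,j}$ and $dual_k^\pm$.

By \eqref{eq dual}, $dual(\EE^+_\chi)$ consists of a row with segment $[N,-N]$, followed by the twist of $dual(\EE_\one)$. The first row contains all the others, so it is never an input of $ui_k$. Its length is odd, so a row exchanged with it comes out unchanged. Deleting it therefore commutes with row exchanges and with $ui_{i,j}$. Dualizing again gives (2) for $dual\circ ui_{i,j}\circ dual$.

For the inverses, suppose one of the operators carries $\FF$ to $\EE^+$. A union-intersection performed on $\FF_\chi$ or on its dual creates segments $[A_j,B_i]$ and $[A_i,B_j]$ with $|B_i|\le A_i<A_j\le N$. Neither is $[N,\pm N]$. So $\FF$ already has a row $[N,N]_\chi$. By \eqref{eq bound} it is last, and $\FF=(\EE')^+$ for some $\EE'$. The preceding paragraphs did not use the sign of $\EE$, so they apply to $\EE'$. Hence the operator carries $\EE'$ to $\EE$, and $\EE'$ has the same sign as $\EE$. This proves (2).

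By (1) and Theorem \ref{thm Sp}(1),(4), every $\EE'$ in (2) again has $\NV(\EE')\ne0$. So (2) can be iterated, which gives the last assertion.
\end{proof}

\subsection{The conjugate of the theta lift}

Applying Theorem \ref{thm Moeglin}(2), then Theorem \ref{thm Adams}, then Theorem \ref{thm Moeglin}(2) again, we obtain for $N\gg0$
\begin{equation}\label{eq T Moe}
T_N(\pi_{\Moe}(\MM))
=\AZ\Big(\pi_{\Moe}\big(\widehat\MM^\sharp+(\chi,1,2N+1,-1,0,*)\big)\Big)
=\pi_{\Moe}(\MM^+).
\end{equation}
If $\MM$ satisfies $(P')$, then so does $\MM^+$. Atobe's dictionary commutes with $\sharp$ and copies the blocks with $\zeta=1$. Hence
\begin{equation}\label{eq dictionary}
\EE_{\MM^+}=(\EE_\MM)^+.
\end{equation}

\begin{prop}\label{prop T}
For each $\EE$ there is a unique $\pi(\EE)\in\Irr(G_n)\cup\{0\}$ such that
\begin{equation}\label{eq T}
T_N(\pi(\EE))=\pi_{\Ato}(\EE^+)\qquad\text{for }N\gg0.
\end{equation}
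It satisfies Theorem \ref{thm packets}(2),(3). If $\pi(\EE)\ne0$, then after row exchanges $\EE=\EE_\MM$, where $\pi_{\Moe}(\MM)\neq0$ and $\zeta_i=1$ exactly when $B_i\ge0$.
\end{prop}

\begin{proof}
Uniqueness holds because $T_N$ is injective. By Lemma \ref{lem row}(1) and Theorem \ref{thm Sp}(1), the right side of \eqref{eq T} vanishes exactly when $\NV(\EE)=0$. In that case take $\pi(\EE)=0$.

If $\MM$ satisfies $(P')$ and $\pi_{\Moe}(\MM)\ne0$, then \eqref{eq T Moe}, Theorem \ref{thm Sp}(3) and \eqref{eq dictionary} give $T_N(\pi_{\Moe}(\MM))=\pi_{\Ato}((\EE_\MM)^+)$ for all large $N$. So $\pi(\EE_\MM)$ exists and equals $\pi_{\Moe}(\MM)$.

Now let $\NV(\EE)\ne0$. Row exchanges do not change $\pi_{\Ato}(\EE^+)$, so assume $(P')$. Fix a large $N$. Choose $\zeta$ as in the statement, and order the blocks by reversing the rows of $\EE$ with $B<0$. By Theorems \ref{thm Sp}(2) and \ref{thm Moeglin}(1), $\pi_{\Ato}(\EE^+)=\pi_{\Moe}(\MM^+)$ for some $\MM$ with this $\zeta$ and this order, whose sign is not yet known. This representation also equals $\pi_{\Ato}((\EE_\MM)^+)$. Since $\EE$ and $\EE_\MM$ have the same ordered segments, Theorem \ref{thm Sp}(2) gives $\EE=\EE_\MM$. In particular $\MM$ has sign $\epsilon_G$, and $\pi_{\Moe}(\MM)\ne0$ by \eqref{eq T Moe}. The previous paragraph now applies.
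\end{proof}

\begin{proof}[Proof of Theorem \ref{thm packets}]
Take the map of Proposition \ref{prop T}. By that proposition and Theorem \ref{thm Moeglin}(1), the nonzero $\pi(\EE)$ with $\psi_\EE=\psi$ and a fixed order make up $\Pi_\psi$. They are distinct by \eqref{eq T} and Theorem \ref{thm Sp}(2). This proves (1)--(3).

It remains to check \eqref{eq theta}, which determines $\pi(\EE)$ by Howe duality. The conditions for $\NV(\EE)\ne0$ are among those for $\NV(\EE_\alpha)\ne0$. So both sides vanish if $\NV(\EE)=0$, and otherwise we may assume $\EE=\EE_\MM$ with $\pi_{\Moe}(\MM)\ne0$.

We now compute as in \cite[\S5.1]{HLL26}. In the parameter of Theorem \ref{thm Adams}, move the new block below the blocks with $\zeta=1$. It has $d=1$, so by Theorem \ref{thm Moeglin}(3) this undoes the negation of their signs. The result satisfies $(P')$. Under Atobe's dictionary, \eqref{eq dual} turns the new block into a first row $([N,-N]_\chi,N,\eta)$, and its presence undoes the negation on the other blocks with $\zeta=-1$. The sign condition forces $\eta=\epsilon_G$. So we have obtained $\EE_\alpha$, and Theorem \ref{thm Sp}(3) gives \eqref{eq theta}.
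\end{proof}

\begin{proof}[Proof of Theorem \ref{thm intersection}]
Take $N\gg0$. By \eqref{eq T} and the injectivity of $T_N$, we have $\pi(\EE_1)=\pi(\EE_2)$ if and only if $\pi_{\Ato}(\EE_1^+)=\pi_{\Ato}(\EE_2^+)$. By Theorem \ref{thm Sp}(4) and Lemma \ref{lem row}, this holds if and only if $\EE_2$ is in the class of $\EE_1$.
\end{proof}

\section{Computation of the \texorpdfstring{$L$}{L}-data}\label{sec Ldata}

\subsection{The effect of \texorpdfstring{$T_N$}{T} on Langlands data}

For $\tau\in\Irr(\GL_k(F))$, let $|\cdot|^{e(\tau)}$ be the absolute value of its central character, with $e=0$ if $k=0$. For $\pi\in\Irr(H)$, the center of $\GL_k(F)$ splits $r_k(\pi)$ into a direct sum $\bigoplus_e r_{k,e}(\pi)$ according to the value of $e$. Order the finite set
\[
X(\pi):=\{(e,k)\mid r_{k,e}(\pi)\ne0\}
\]
lexicographically.

\begin{lemma}\label{lem extremal}
If $\pi=L(\mm;\pi_0)$ and $(e,k)=\min X(\pi)$, then $r_{k,e}(\pi)=L(\mm)\boxtimes\pi_0$.
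\end{lemma}

\begin{proof}
Let $\lambda=\Delta_1\times\dots\times\Delta_s$ be the ordered product of the segments of $\mm$. It is a representation of some $\GL_{k_0}(F)$, and we put $e_0=\sum_ie(\Delta_i)$. We have $\pi\subseteq L(\mm)\rtimes\pi_0\subseteq\lambda\rtimes\pi_0$.

Tadi\'c's formula (\cite{Tad95}; see \cite{MT02} for $G_n$) expresses $\sum_j[r_j(\lambda\rtimes\pi_0)]$ as the sum of the terms
\[
\Big(\prod_i\big(\Delta_i'\times(\Delta_i''')^\vee\big)\times\tau_0\Big)\boxtimes\Big(\prod_i\Delta_i''\rtimes\pi_0'\Big).
\]
Here each $\Delta_i$ is cut, from its largest exponent to its smallest, into three possibly empty pieces $\Delta_i',\Delta_i'',\Delta_i'''$, and $\tau_0\boxtimes\pi_0'$ runs over the constituents of the $r_j(\pi_0)$. For such a term, the value of $e$ is
\[
e_0+e(\tau_0)-\sum_i\big(e(\Delta_i''\cup\Delta_i''')+e(\Delta_i''')\big).
\]
Casselman's criterion gives $e(\tau_0)\ge0$. Since $x_i+y_i<0$, every nonempty final piece of $\Delta_i$ has $e<0$. So the displayed value is at least $e_0$, and equality forces $\Delta_i'=\Delta_i$ for all $i$. The least pair that occurs is therefore $(e_0,k_0)$, and it occurs only for the term $\lambda\boxtimes\pi_0$.

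It follows that the natural surjection $r_{k_0,e_0}(\lambda\rtimes\pi_0)\to\lambda\boxtimes\pi_0$ is an isomorphism. It embeds $r_{k_0,e_0}(\pi)$ into the irreducible module $L(\mm)\boxtimes\pi_0$, and the image is nonzero by Frobenius reciprocity.
\end{proof}

Call $\tau\in\Irr(\GL_k(F))$ \emph{small} if every $\rho|\cdot|^x$ in its cuspidal support, with $\rho$ unitary, has $|x|<N$.

\begin{lemma}\label{lem Kudla}
In the notation of Theorem \ref{thm Kudla}, let $\sigma_1\boxtimes\sigma_2$ be an irreducible quotient of $\omega$. Suppose that $r_{k,e}(\sigma_1)=\tau\boxtimes\sigma_1'$ is irreducible, with $\tau$ small. Then $r_{k,e}(\sigma_2)\ne0$. If this module is irreducible, it equals $\chi\tau\boxtimes\sigma_2'$, where $\sigma_1'\boxtimes\sigma_2'$ is a quotient of $\omega'$.
\end{lemma}

\begin{proof}
The module $r_k(\omega)$ surjects onto $\tau\boxtimes\sigma_1'\boxtimes\sigma_2$, so some $J^a$ has a nonzero map to it. If $a<k$, second adjointness would put $|\cdot|^{N+1}$ or $\chi|\cdot|^{-N}$ in the cuspidal support of $\tau$. Hence $a=k$.

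The maximal $\tau$-isotypic quotient of $C_c^\infty(\GL_k(F))$ is $\tau\boxtimes\chi\tau^\vee$. Write $\sigma_1'\boxtimes\Theta(\sigma_1')$ for the maximal $\sigma_1'$-isotypic quotient of $\omega'$. Second adjointness for $H_2$ gives a nonzero map from $\chi\tau^\vee\boxtimes\Theta(\sigma_1')$ to the Jacquet module of $\sigma_2$ along the opposite parabolic subgroup. The two opposite parabolic subgroups are conjugate in $H_2$, by an element that centralizes $H_2'$ and acts on $\GL_k(F)$ by inverse transpose. We obtain a nonzero map
\[
\chi\tau\boxtimes\Theta(\sigma_1')\longrightarrow r_{k,e}(\sigma_2).
\]
If the target is irreducible, this map is onto. Both assertions follow.
\end{proof}

\begin{prop}\label{prop Ldata}
Let $\pi=L(\mm;\pi_0)\in\Irr(G_n)$, and write $T_N(\pi)=L(\mm';\pi_0')$. If $L(\mm)$ and $L(\mm')$ are small, then $\mm'=\chi\mm$ and $\pi_0'=T_N(\pi_0)$.
\end{prop}

\begin{proof}
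Put $\sigma=\AZ(\pi)$ and $\sigma'=\AZ(T_N(\pi))=\theta_N(\sigma)$. Let $(e,k)=\min X(\pi)$ and $(e',k')=\min X(T_N(\pi))$. By Lemma \ref{lem extremal} and \eqref{eq AZ},
\[
r_{k,-e}(\sigma)=\AZ(L(\mm))^\vee\boxtimes\AZ(\pi_0),\qquad
r_{k',-e'}(\sigma')=\AZ(L(\mm'))^\vee\boxtimes\AZ(\pi_0').
\]
Both general linear factors are small. Lemma \ref{lem Kudla}, applied in both directions, shows that $r_{k,-e}(\sigma')$ and $r_{k',-e'}(\sigma)$ are nonzero. By \eqref{eq AZ}, this says that $(e,k)\in X(T_N(\pi))$ and $(e',k')\in X(\pi)$. Minimality gives $(e,k)=(e',k')$. The second assertion of Lemma \ref{lem Kudla} now yields $L(\mm')=\chi L(\mm)$ and $\AZ(\pi_0')=\theta_N(\AZ(\pi_0))$.
\end{proof}

\subsection{Proof of Theorem \ref{thm Ldata}}

For $\pi=L(\mm;\pi(\phi,\varepsilon))\in\Irr(G_n)$ of good parity, put
\[
\pi^+:=L\big(\chi\mm;\ \pi_{\Ato}(\EE(\phi,\varepsilon)^+)\big).
\]
The map $\pi\mapsto\pi^+$ is injective.

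(1) The first step of Algorithm \ref{algo com} commutes with $+$ by Lemma \ref{lem row}. So does the second, because the new row has $b=1$ and shares its value of $B$ with no other row attached to $\chi$. By Theorem \ref{thm Sp}(6), the algorithm can therefore be carried out on $\EE$. Let $\mm$ and $\EE_0=\EE(\phi,\varepsilon)$ be its final data, so that $\pi_{\com}(\EE)=L(\mm;\pi(\phi,\varepsilon))$. For every $N\ge n+1$, the parallel run on $\EE^+$ gives
\begin{equation}\label{eq plus}
\pi_{\Ato}(\EE^+)=L(\chi\mm;\pi_{\Ato}(\EE_0^+))=\pi_{\com}(\EE)^+.
\end{equation}
By \eqref{eq T}, the left side is $T_N(\pi(\EE))$ for $N\gg0$. Neither $\pi(\EE)$ nor $\mm$ depends on $N$, so Proposition \ref{prop Ldata} applies once $N$ is large. It gives $\pi(\EE)=L(\mm;\pi_0)$, where
\[
T_N(\pi_0)=\pi_{\Ato}(\EE_0^+)=T_N(\pi(\EE_0)).
\]
The algorithm preserves the sign, so $\pi_0$ and $\pi(\EE_0)$ are representations of the same group. Hence $\pi_0=\pi(\EE_0)$. Finally, $\pi(\EE_0)=\pi(\phi,\varepsilon)$ by Proposition \ref{prop T} and Theorem \ref{thm Moeglin}(1).

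(2) By (1) and \eqref{eq plus}, the $L$-parameter of $\pi_{\Ato}(\EE^+)$ is obtained from that of $\pi(\EE)$ by twisting by $\chi$ and adding $\chi\otimes S_{2N+1}$. The $L$-parameters attached to $\psi_{\EE^+}$ and $\psi_\EE$ are related in the same way. Also, $\EE^+$ satisfies $(L)$ if and only if $\EE$ does, since the new row has $b=1$ and strictly the largest $a$ in its list. Now apply Theorem \ref{thm Sp}(5).

(3) Take $N\gg0$. We claim that the output of Algorithm \ref{algo type} on $\pi^+$ is the image under $+$ of its output on $\pi$. We argue by induction on the number of segments in $\mm$. If $\mm=\emptyset$, this is Lemma \ref{lem row}. Otherwise, the new row has $b=1<y-x+1$ and $B=N>x+1$. So it has no influence on the test in the second step, and it remains last and unchanged in the third step. Lemma \ref{lem row} then matches the two resulting classes, which proves the claim.

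By (1) and \eqref{eq plus}, $\pi(\EE')=\pi$ if and only if $\pi_{\Ato}((\EE')^+)=\pi^+$. By Theorem \ref{thm Sp}(6) and the claim, this holds if and only if $\EE'$ is in the output for $\pi$. \qed

\end{document}
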